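\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\qe}{q_{\mathrm{exp}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\title[The Born approximation via a generating function]{The Born approximation in the Calder\'on problem via Herglotz's generating function}
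\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barcel\'o, Castro, Maci\`a and Mero\~no wrote the averaged Born approximation of a bounded potential in the unit ball of $\R^3$ as a series in the matrix elements of the Dirichlet to Neumann map. They showed that the same series, with moments of the potential as coefficients, gives its Fourier transform, and they estimated the difference between the two sets of coefficients. We give a short proof of this theorem. Both series are obtained by taking the constant term in one Laurent expansion, with no use of ladder operators, Clebsch--Gordan coefficients or Bessel functions. The argument also gives an exact formula before the limit that defines the Born approximation is taken, and a stronger estimate with an explicit constant. Short proofs of the two theorems of the same authors on radial potentials are included.
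\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and setting}

Calder\'on's problem \cite{Cal80} is to find the conductivity $\gamma$ of a body from voltage and current measurements on its surface. For regular conductivities, the substitution $q=\Delta\sqrt\gamma/\sqrt\gamma$ turns it into a problem for a Schr\"odinger operator, and this is the form considered here.

Let $B$ be the unit ball of $\R^d$, $d\ge2$, and let $\cQ_d$ be the set of $q\in L^\infty(B,\R)$ for which $0$ is not a Dirichlet eigenvalue of $-\Delta+q$. For such $q$, the Dirichlet to Neumann map (D-N map) is $\Lambda_qg=\partial_\nu u|_{\Sp^{d-1}}$, where
\[
-\Delta u+qu=0\quad\text{in }B,\qquad u|_{\Sp^{d-1}}=g.
\]
We extend $q$ by zero and write
\[
M=\norm{q}_{L^\infty(B)},\qquad \alpha=\max\{|x|:x\in\operatorname{ess\,supp}q\},\qquad \cR_q=(-\Delta+q)^{-1},
\]
with Dirichlet conditions for the inverse, and $\alpha=0$ if $q=0$. Norms without a subscript are those of $L^2(B)$ or of operators on it. The pairing $\br{f,g}=\int_{\Sp^{d-1}}fg\,dS$ is bilinear, and $\widehat q(\xi)=\int q(x)e^{-i\xi\cdot x}\,dx$.

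If $\zeta$ belongs to $\cV(d)=\{\zeta\in\C^d\setminus\{0\}:\zeta\cdot\zeta=0\}$, then $e_\zeta(x)=e^{\zeta\cdot x}$ is harmonic. When $d\geq3$, the results of Sylvester and Uhlmann \cite{SU87} and Nachman \cite{Na88} recover $\widehat q$ by testing $\Lambda_q-\Lambda_0$ on solutions that are asymptotic to these exponentials. Testing on the exponentials themselves gives the \emph{Born approximation}, which was studied numerically in \cite{BKM11}:
\begin{equation}\label{e:born}
\widehat{\qe}(\xi)=\lim_{h\to0^+}\br{e_{\zeta_1/h},(\Lambda_q-\Lambda_0)e_{\zeta_2/h}}.
\end{equation}
Here $\zeta_1,\zeta_2\in\cV(d)$ depend on $h$ and satisfy
\begin{equation}\label{e:zeta}
\zeta_1+\zeta_2=-ih\xi+ir_h,\qquad r_h\in\R^d,\quad |r_h|=o(h).
\end{equation}

Barcel\'o, Castro, Maci\`a and Mero\~no \cite{BCMM22} computed this limit for radial potentials and, in three dimensions, an averaged version of it for all potentials. The radial theory has since been developed in \cite{DMMN24,MMS25}. Non-radial problems in the disk are treated in \cite{CMMS26}, and a different inversion of the linearized conductivity problem in the three-dimensional ball is given in \cite{GH25}. We know of no proof of the general three-dimensional theorem other than the original one.

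The aim of this article is to give a simpler proof of that theorem, which is Theorem~\ref{t:main} below. We also reprove the two radial theorems, so that all three main results of \cite{BCMM22} are covered, with the same numbering. No result of \cite{BCMM22} is used in the proofs.

\subsection{Radial potentials}

Let $\gH_k$ be the space of spherical harmonics of degree $k$. If $q=q_0(|\cdot|)\in\cQ_d$, separation of variables shows that $\Lambda_q$ acts on $\gH_k$ as a scalar $\lambda_k[q]$. In particular $\lambda_k[0]=k$. Put
\[
\sigma_{k,1}[q]=\int_0^1q_0(r)r^{2k+d-1}\,dr,\qquad c_k=\frac{2\pi^{d/2}}{4^k\,k!\,\Gamma(k+d/2)}.
\]

\begin{theorem}\label{t:radial}
Let $d\ge3$, let $q\in\cQ_d$ be radial and let $\xi\in\R^d$. For every choice of $\zeta_1,\zeta_2\in\cV(d)$ satisfying \eqref{e:zeta}, the limit \eqref{e:born} exists, and
\begin{align}
\widehat{\qe}(\xi)&=\sum_{k=0}^\infty(-1)^kc_k|\xi|^{2k}(\lambda_k[q]-k),\label{e:rad1}\\
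\widehat{\qe}(\xi)-\widehat q(\xi)&=\sum_{k=0}^\infty(-1)^kc_k|\xi|^{2k}(\lambda_k[q]-k-\sigma_{k,1}[q]).\label{e:rad2}
\end{align}
If $r_h=0$, the pairing in \eqref{e:born} equals $\widehat{\qe}(\xi)$ for each $h$.
\end{theorem}

\begin{theorem}\label{t:series}
Let $d\ge2$, let $q\in\cQ_d$ be radial, and suppose that $\kappa:=k+\frac{d-2}2>\alpha M^{1/2}$. Then $\lambda_k[q]=k+\sum_{n\ge1}\sigma_{k,n}[q]$, where the real numbers $\sigma_{k,n}[q]$ are given explicitly by \eqref{e:sigmaexplicit} and satisfy
\begin{equation}\label{e:sigmabound}
|\sigma_{k,n}[q]|\le\frac{\alpha^{2(n+k)+d-2}M^n}{(2k+d)\,\kappa^{2n-2}}\le\frac{\alpha^{2(n+k)+d-2}M^n}{2\kappa^{2n-1}}.
\end{equation}
\end{theorem}

\subsection{General potentials in three dimensions}

Let $\xi\in\R^3\setminus\{0\}$, $s=|\xi|$ and $\omega=\xi/s$. Choose a positively oriented orthonormal basis $\{\eta_1,\eta_2,\omega\}$, let $x_1,x_2,x_3$ be the coordinates in this basis, and put
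\[
z=x_1+ix_2.
\]
The angular momentum $L_\omega=-i(x_1\partial_{x_2}-x_2\partial_{x_1})$ generates the rotations about $\omega$: the operator $U_\phi=e^{-i\phi L_\omega}$ is the substitution $(z,x_3)\mapsto(e^{-i\phi}z,x_3)$. The \emph{averaged Born approximation} of \cite{BCMM22} is
\begin{equation}\label{e:avborn}
\widehat{\br{\qe}}(\xi)=\lim_{h\to0^+}\br{e_{\zeta_1/h},(\br{\Lambda_q}_\omega-\Lambda_0)e_{\zeta_2/h}},\qquad
\br{\Lambda_q}_\omega=\frac1{2\pi}\int_0^{2\pi}U_{-\phi}\Lambda_qU_\phi\,d\phi,
\end{equation}
where
\begin{equation}\label{e:zetachoice}
\zeta_1=-\eta_1-i\sqrt{1-h^2s^2}\,\eta_2-ihs\,\omega,\qquad\zeta_2=\eta_1+i\eta_2.
\end{equation}

For $0\le k\le\ell$, the usual orthonormal spherical harmonics with pole $\omega$ are
\begin{equation}\label{e:Y}
Y_{\ell,k}=(-1)^k\sqrt{\frac{2\ell+1}{4\pi}\,\frac{(\ell-k)!}{(\ell+k)!}}\;z^kP_\ell^{(k)}(x_3),\qquad
P_\ell(v)=\frac1{2^\ell\ell!}\frac{d^\ell}{dv^\ell}(v^2-1)^\ell,
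\end{equation}
where $P_\ell^{(k)}$ is the $k$-th derivative of $P_\ell$. We use the same symbol for the solid harmonic $|x|^\ell Y_{\ell,k}(x/|x|)$. The matrix elements, moments and constants of \cite{BCMM22} are
\begin{gather*}
\lambda_{k,\ell;\omega}[q]=\br{\ol{Y_{\ell,k}},\Lambda_qY_{k,k}},\qquad
\m_{k,\ell;\omega}[q]=\int_{\R^3}q\,\ol{Y_{\ell,k}}\,Y_{k,k}\,dx,\\
\mu_{k,\ell}=\frac{4\pi}{\sqrt{(2k+1)(2\ell+1)\,(2k)!\,(\ell-k)!\,(\ell+k)!}}.
\end{gather*}
These do not depend on $\eta_1,\eta_2$, since another choice multiplies $Y_{\ell,k}$ and $Y_{k,k}$ by the same phase.

\begin{theorem}\label{t:main}
Let $q\in\cQ_3$ and $\xi\in\R^3\setminus\{0\}$. The limit \eqref{e:avborn} exists, and
\begin{equation}\label{e:main1}
\widehat{\br{\qe}}(\xi)=\sum_{k=0}^\infty\sum_{\ell=k}^\infty(-i|\xi|)^{k+\ell}\mu_{k,\ell}\,(\lambda_{k,\ell;\omega}[q]-k\delta_{k,\ell}).
\end{equation}
The linearization of $\lambda_{k,\ell;\omega}[q]-k\delta_{k,\ell}$ at $q=0$ is $\m_{k,\ell;\omega}[q]$, and
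\begin{equation}\label{e:main2}
\bigl|\lambda_{k,\ell;\omega}[q]-k\delta_{k,\ell}-\m_{k,\ell;\omega}[q]\bigr|\le\frac{\alpha^{k+\ell+5}}{(k+\frac52)(\ell+\frac52)}\,M^2\bigl(1+M\norm{\cR_q}\bigr).
\end{equation}
Finally, every compactly supported $q\in L^1(\R^3)$ satisfies
\begin{equation}\label{e:main3}
\widehat q(\xi)=\sum_{k=0}^\infty\sum_{\ell=k}^\infty(-i|\xi|)^{k+\ell}\mu_{k,\ell}\,\m_{k,\ell;\omega}[q].
\end{equation}
Both series converge absolutely.
\end{theorem}

\begin{remark}
In \cite[Theorem 3]{BCMM22}, the fraction in \eqref{e:main2} is $C\alpha^{k+\ell}/((\ell+1)\sqrt{k+1})$, with $C$ unspecified. As $\alpha\le1$, estimate \eqref{e:main2} implies that bound with $C=1$, and improves it by a factor $\alpha^5(k+1)^{-1/2}$.
\end{remark}

The original proofs of \eqref{e:main1} and \eqref{e:main3} are separate computations. The first finds the leading asymptotics of rotation matrix elements by means of ladder operators, and passes to the limit in each term of a double series. The second expands products of spherical harmonics with Clebsch--Gordan coefficients, and rearranges a triple sum into the Bessel expansion of a plane wave. Here both formulas are cases of Lemma~\ref{l:key}. The observation behind it is that the exponentials in \eqref{e:avborn} are generating functions of solid harmonics, and that a rotation about $\omega$ just rotates the generating variable. The average is therefore a constant term, which can be read off exactly for each $h$. For \eqref{e:main2}, an energy estimate takes the place of elliptic regularity and the Sobolev embedding.

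The ingredients are not new. The generating function is due to Herglotz (see \cite[Appendix to Chapter VII]{CH53} and \cite[\S11.5]{Er53}), and averaging functions of an isotropic linear form over a circle is Whittaker's way of representing harmonic functions \cite[\S18.3]{WW27}. Writing a plane wave as a product of harmonic exponentials is Calder\'on's idea \cite{Cal80}. Expanding the exponentials into spherical harmonics is the starting point of \cite{BCMM22}, and our proof of Theorem~\ref{t:radial} stays close to the one given there.

\subsection{Plan of the article}
Section~\ref{s:prelim} recalls two classical identities, with proofs. Theorem~\ref{t:radial} is proved in Section~\ref{s:radial} and Theorem~\ref{t:series} in Section~\ref{s:series}. The three parts of Theorem~\ref{t:main} are proved in Sections~\ref{s:general}, \ref{s:estimate} and \ref{s:fourier}, which do not depend on the radial results.

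\section{Two preliminary identities}\label{s:prelim}

\subsection{Alessandrini's identity}

Let $q\in\cQ_d$ and let $f,g$ be harmonic in $\R^d$. The solution of $-\Delta u+qu=0$ with boundary value $g$ is $u=g-\cR_q(qg)$. Green's formula gives $\br{f,\Lambda_qg}=\int_B(\nabla f\cdot\nabla u+qfu)$. Since $f$ is harmonic and $u-g\in H^1_0(B)$, the gradient term equals $\int_B\nabla f\cdot\nabla g=\br{f,\Lambda_0g}$. We arrive at the identity of \cite{Al88}:
\begin{equation}\label{e:aless}
\beta_q(f,g):=\br{f,(\Lambda_q-\Lambda_0)g}=\int_Bqfu\,dx=\int_Bqfg\,dx-\int_Bqf\,\cR_q(qg)\,dx.
\end{equation}
In particular,
\begin{equation}\label{e:bounded}
|\beta_q(f,g)|\le M(1+M\norm{\cR_q})\norm f\norm g.
\end{equation}

\subsection{Herglotz's generating function}

Let $d=3$. For $t\in\C\setminus\{0\}$ set
\[
p_t(x)=x_3+\frac t2\,\bar z-\frac1{2t}\,z.
\]
Since $\Delta=4\partial_z\partial_{\bar z}+\partial_{x_3}^2$, every entire function of $p_t$ is harmonic, and so is every entire function of $z$. For $0\le k\le\ell$ define
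\[
a_{\ell,k}=(-1)^k\sqrt{\frac{4\pi}{(2\ell+1)(\ell-k)!\,(\ell+k)!}},\qquad\text{so that}\quad\mu_{k,\ell}=a_{\ell,k}\,a_{k,k}.
\]
We write $[t^k]$ for the coefficient of $t^k$ in a Laurent polynomial.

\begin{lemma}\label{l:herglotz}
For $0\le k\le\ell$,
\[
[t^k]\,\frac{p_t^\ell}{\ell!}=a_{\ell,k}\,\ol{Y_{\ell,k}},\qquad\frac{(z/2)^k}{k!}=a_{k,k}\,Y_{k,k}.
\]
\end{lemma}

\begin{proof}
By homogeneity and continuity we may assume that $|x|=1$ and $z\ne0$. Then $2t\bar z\,p_t=(x_3+t\bar z)^2-1$. Raise this to the power $\ell$ and compare the coefficients of $t^{\ell+k}$. By Taylor's formula for $(v^2-1)^\ell$ at $v=x_3$,
\[
(2\bar z)^\ell\,[t^k]\,p_t^\ell=\frac{\bar z^{\ell+k}}{(\ell+k)!}\;2^\ell\ell!\,P_\ell^{(k)}(x_3).
\]
In view of \eqref{e:Y}, this is the first identity. The second is the complex conjugate of the first for $\ell=k$, because $[t^k]\,p_t^k=(\bar z/2)^k$.
\end{proof}

\section{The Born approximation of a radial potential}\label{s:radial}

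We use the classical formula
\begin{equation}\label{e:sphere}
\int_{\Sp^{d-1}}e^{w\cdot\theta}\,dS(\theta)=\sum_{k=0}^\infty c_k\,(w\cdot w)^k,\qquad w\in\C^d.
\end{equation}
For real $w$ it follows from rotation invariance and the Beta integral $\int_{\Sp^{d-1}}\theta_1^{2k}\,dS=(2k)!\,c_k$. It extends to complex $w$ because both sides are entire.

\begin{proof}[Proof of Theorem~\ref{t:radial}]
Let $a=\zeta_1/h$ and $b=\zeta_2/h$. The functions $(a\cdot x)^k$ and $(b\cdot x)^k$ belong to $\gH_k$, and these spaces are mutually orthogonal. Taking $w=t(a+b)$ in \eqref{e:sphere} and comparing the coefficients of $t^{2k}$, we find
\[
\frac{\br{(a\cdot x)^k,(b\cdot x)^k}}{(k!)^2}=c_k\bigl((a+b)\cdot(a+b)\bigr)^k=(-1)^kc_k\,|\xi-r_h/h|^{2k}.
\]
By \eqref{e:bounded}, the sequence $\lambda_k[q]-k$ is bounded and we may expand both exponentials in $\beta_q(e_a,e_b)$. Hence
\[
\beta_q(e_a,e_b)=\sum_{k=0}^\infty(-1)^kc_k\,|\xi-r_h/h|^{2k}(\lambda_k[q]-k).
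\]
This is a continuous function of $r_h/h$, which proves \eqref{e:rad1} and the assertion about $r_h=0$. Next take $w=-ir\xi$ in \eqref{e:sphere} and integrate against $q_0(r)r^{d-1}\,dr$. The result is $\widehat q(\xi)=\sum_k(-1)^kc_k|\xi|^{2k}\sigma_{k,1}[q]$, and \eqref{e:rad2} follows.
\end{proof}

\section{The averaged Born approximation}\label{s:general}

We prove \eqref{e:main1} by computing the pairing in \eqref{e:avborn} for each $h$.

\begin{proposition}\label{p:exact}
Let $q\in\cQ_3$, let $0<hs<1$, and let $\zeta_1,\zeta_2$ be as in \eqref{e:zetachoice}. With $\rho=2/(1+\sqrt{1-h^2s^2})$,
\begin{equation}\label{e:exact}
\br{e_{\zeta_1/h},(\br{\Lambda_q}_\omega-\Lambda_0)e_{\zeta_2/h}}=\sum_{k=0}^\infty\sum_{\ell=k}^\infty\rho^k(-is)^{k+\ell}\mu_{k,\ell}\,(\lambda_{k,\ell;\omega}[q]-k\delta_{k,\ell}).
\end{equation}
The series converges absolutely for every $\rho\in\C$. In particular, \eqref{e:main1} holds.
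\end{proposition}

The following lemma will also give the formula for the Fourier transform.

\begin{lemma}\label{l:key}
Let $\beta$ be a bilinear form on the harmonic functions in $\R^3$ such that $|\beta(f,g)|\le C\sup_D|f|\sup_D|g|$ for some ball $D$. Then, for all $\rho\in\C$ and $\tau>0$,
\begin{equation}\label{e:key}
\frac1{2\pi i}\oint_{|t|=\tau}\beta\bigl(e^{-isp_t},e^{-is\rho z/(2t)}\bigr)\frac{dt}t=\sum_{k=0}^\infty\sum_{\ell=k}^\infty\rho^k(-is)^{k+\ell}\mu_{k,\ell}\,\beta(\ol{Y_{\ell,k}},Y_{k,k}),
\end{equation}
and the series converges absolutely.
\end{lemma}

\begin{proof}
The Taylor series of the two exponentials converge uniformly on $D$, so
\[
\beta\bigl(e^{-isp_t},e^{-is\rho z/(2t)}\bigr)=\sum_{k,\ell\ge0}\rho^k(-is)^{k+\ell}\,t^{-k}\,\beta\Bigl(\frac{p_t^\ell}{\ell!},\frac{(z/2)^k}{k!}\Bigr).
\]
On the circle $|t|=\tau$ the general term is bounded by $CA^{k+\ell}/(k!\,\ell!)$, with $A$ independent of $t,k,\ell$. We may therefore integrate term by term, and the resulting series converges absolutely. The integration replaces $t^{-k}p_t^\ell$ by $[t^k]\,p_t^\ell$. This coefficient is zero when $k>\ell$, and Lemma~\ref{l:herglotz} evaluates the remaining terms.
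\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exact}]
Write $hs=2\tau/(1+\tau^2)$ with $0<\tau<1$. Then $\sqrt{1-h^2s^2}=(1-\tau^2)/(1+\tau^2)$ and $\rho=1+\tau^2$. With $t=-i\tau$, formula \eqref{e:zetachoice} becomes
\[
\frac{\zeta_1\cdot x}h=-\frac s{2\tau}(z+\tau^2\bar z)-isx_3=-is\,p_t,\qquad
\frac{\zeta_2\cdot x}h=\frac{s\rho z}{2\tau}=-\frac{is\rho z}{2t}.
\]
In both expressions, the substitution $z\mapsto e^{-i\phi}z$ has the same effect as $t\mapsto e^{i\phi}t$. Since $U_\phi$ commutes with $\Lambda_0$ and preserves the pairing, the left side of \eqref{e:exact} is
\[
\frac1{2\pi}\int_0^{2\pi}\beta_q(U_\phi e_{\zeta_1/h},U_\phi e_{\zeta_2/h})\,d\phi
=\frac1{2\pi i}\oint_{|t|=\tau}\beta_q\bigl(e^{-isp_t},e^{-is\rho z/(2t)}\bigr)\frac{dt}t.
\]
Lemma~\ref{l:key} applies to $\beta_q$ by \eqref{e:bounded}, and $\beta_q(\ol{Y_{\ell,k}},Y_{k,k})=\lambda_{k,\ell;\omega}[q]-k\delta_{k,\ell}$. This proves \eqref{e:exact} and the absolute convergence. The right side of \eqref{e:exact} is thus an entire function of $\rho$. Since $\rho\to1$ as $h\to0^+$, we obtain \eqref{e:main1}.
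\end{proof}

\begin{remark}
As $\rho=1+O(h^2)$, the limit \eqref{e:avborn} is attained with an error $O(h^2)$.
\end{remark}

\section{Estimates for the D-N map}\label{s:dn}

\subsection{Eigenvalues for radial potentials}\label{s:series}

Hardy's inequality allows us to sum the Born series directly in the ball.

\begin{proof}[Proof of Theorem~\ref{t:series}]
Fix a real $\varphi\in\gH_k$ of norm one in $L^2(\Sp^{d-1})$, and let $Y=|x|^k\varphi(x/|x|)$. The closed subspace $E\subset L^2(B)$ of functions $f(|x|)\varphi(x/|x|)$ is invariant under $\cR_0$, $\cR_q$ and multiplication by $q$. Hardy's inequality $\norm{\partial_rw}\ge\frac{d-2}2\norm{w/|x|}$, which is empty for $d=2$, gives
\[
\norm{\nabla w}^2=\norm{\partial_rw}^2+k(k+d-2)\norm{w/|x|}^2\ge\kappa^2\norm{w/|x|}^2,\qquad w\in E\cap H^1_0(B).
\]
Let $E_\alpha$ consist of the functions in $E$ that vanish for $|x|>\alpha$. If $F\in E_\alpha$ and $w=\cR_0F$, then
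\[
\kappa^2\norm{w/|x|}^2\le\norm{\nabla w}^2=\int_BF\bar w\,dx\le\alpha\norm F\norm{w/|x|}.
\]
Since $\norm{qw}\le\alpha M\norm{w/|x|}$, the operator $q\cR_0$ has norm at most $\alpha^2M/\kappa^2<1$ on $E_\alpha$.

The solution $u=Y-\cR_q(qY)$ satisfies $u=Y-\cR_0(qu)$, and $qu\in E_\alpha$. Therefore $qu=\sum_{n\ge1}(-q\cR_0)^{n-1}(qY)$, and \eqref{e:aless} yields
\[
\lambda_k[q]-k=\sum_{n=1}^\infty\sigma_{k,n}[q],\qquad\sigma_{k,n}[q]:=\int_BY\,(-q\cR_0)^{n-1}(qY)\,dx.
\]
Estimate \eqref{e:sigmabound} follows from the Cauchy--Schwarz inequality, because $\int_{|x|<\alpha}Y^2\,dx=\alpha^{2k+d}/(2k+d)$.

The radial equation for $-\Delta$ on $E$ has the solutions $r^k$ and $r^{2-d-k}-r^k$, which are respectively regular at $0$ and zero at $1$. So $\cR_0$ acts on radial profiles through the symmetric kernel
\[
G(r,r')=\frac{r^k\bigl((r')^{2-d-k}-(r')^k\bigr)}{2\kappa},\qquad r\le r',
\]
with respect to the measure $(r')^{d-1}dr'$. Consequently
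\begin{equation}\label{e:sigmaexplicit}
\sigma_{k,n}[q]=(-1)^{n-1}\int_{[0,1]^n}r_1^kr_n^k\prod_{j=1}^{n-1}G(r_j,r_{j+1})\prod_{j=1}^nq_0(r_j)r_j^{d-1}\,dr_1\cdots dr_n.
\end{equation}
For $n=1$ this agrees with the earlier definition.
\end{proof}

\subsection{Matrix elements for general potentials}\label{s:estimate}

\begin{proposition}\label{p:estimate}
Estimate \eqref{e:main2} holds for every $q\in\cQ_3$, and $\m_{k,\ell;\omega}$ is the Fr\'echet derivative of $\lambda_{k,\ell;\omega}$ at $q=0$.
\end{proposition}

\begin{proof}
For $w\in C_c^\infty(B)$, $\theta\in\Sp^2$ and $0<r<1$, the Cauchy--Schwarz inequality gives
\[
|w(r\theta)|^2\le\Bigl(\int_r^1|\nabla w(v\theta)|\,dv\Bigr)^2\le\frac1r\int_r^1|\nabla w(v\theta)|^2v^2\,dv.
\]
Hence $\norm{w(r\,\cdot)}_{L^2(\Sp^2)}\le r^{-1/2}\norm{\nabla w}$. Let $F=qY_{n,k}$ with $n\ge k$. In polar coordinates we get
\begin{equation}\label{e:dual}
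\Bigl|\int_BF\bar w\,dx\Bigr|\le M\int_0^\alpha r^{n+3/2}\,dr\,\norm{\nabla w}=b_n\norm{\nabla w},\qquad b_n:=\frac{M\alpha^{n+5/2}}{n+\frac52},
\end{equation}
and this extends to $w\in H^1_0(B)$ by density.

As $q+M\ge0$, the Dirichlet inverse $T=(-\Delta+q+M)^{-1}$ is a positive operator. For $w=TF$,
\[
\norm{\nabla w}^2\le\int_B\bigl(|\nabla w|^2+(q+M)|w|^2\bigr)dx=\int_BF\bar w\,dx\le b_n\norm{\nabla w}.
\]
So $\norm{\nabla w}\le b_n$, and $\norm{T^{1/2}F}^2=\int_BF\bar w\,dx\le b_n^2$. Moreover,
\[
\cR_q=T^{1/2}(I+M\cR_q)T^{1/2},
\]
as one sees on an eigenbasis of $-\Delta+q$ from $1/\lambda=(1+M/\lambda)/(\lambda+M)$. By \eqref{e:aless}, the left side of \eqref{e:main2} is therefore
\[
\Bigl|\int_B\ol{qY_{\ell,k}}\;\cR_q(qY_{k,k})\,dx\Bigr|\le(1+M\norm{\cR_q})\,b_\ell\,b_k,
\]
which is \eqref{e:main2}.

If $M\norm{\cR_0}\le1/2$, a Neumann series shows that $q\in\cQ_3$ and $\norm{\cR_q}\le2\norm{\cR_0}$. The right side of \eqref{e:main2} is then $O(M^2)$, and this proves the second assertion.
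\end{proof}

\section{The formula for the Fourier transform}\label{s:fourier}

\begin{proof}[Proof of Theorem~\ref{t:main}]
After Propositions~\ref{p:exact} and \ref{p:estimate}, only \eqref{e:main3} is left. Let $q\in L^1(\R^3)$ have compact support, and apply Lemma~\ref{l:key} with
\[
\beta(f,g)=\int_{\R^3}qfg\,dx,\qquad\rho=\tau=1.
\]
The right side of \eqref{e:key} is the series in \eqref{e:main3}, which thus converges absolutely. On the left side,
\[
e^{-isp_t}\,e^{-isz/(2t)}=e^{-isx_3}\,e^{-ist\bar z/2}
\]
is an entire function of $t$. Its mean over the unit circle is its value at $t=0$, namely $e^{-isx_3}=e^{-i\xi\cdot x}$. By Fubini's theorem, the left side of \eqref{e:key} is $\widehat q(\xi)$.
\end{proof}

\end{document}
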